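\documentclass[11pt,leqno]{article}

\usepackage{fullpage}
\usepackage{amssymb}
\usepackage{amsmath}
\title{Algebraic and physical Jordan 3-superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\g{\mathfrak{g}}
\def\0{\bar{0}}
\def\1{\bar{1}}
\def\cO{\mathcal{O}}
\def\cF{\mathcal{F}}
\def\cU{\mathcal{U}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\diag}{diag}
\newenvironment{pf}{\par\noindent{\bf Proof.} }{\hfill$\Box$\par\medskip}

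\numberwithin{equation}{section}

\begin{document}
\maketitle
\begin{abstract}
Cantarini and Kac listed the simple linearly compact physical $N=6$ $3$-algebras, which are the purely odd case of physical Jordan $3$-superalgebras. We classify simple linearly compact Jordan $3$-superalgebras of arbitrary parity, both physical and algebraic, and determine which of them are isomorphic. Apart from a single one-parameter family, every physical one comes from an algebraic one. For $N=6$ $3$-algebras this sharpens, and in part corrects, the theorem of Cantarini and Kac.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}
The three-dimensional Chern--Simons theories with $N=6$ supersymmetry \cite{ABJM} can be built from a complex vector space with a $3$-bracket which is linear in the outer arguments and anti-linear in the middle one \cite{BL}. Following Cantarini and Kac \cite{CK4}, we call such a bracket {\it physical}, and we call a trilinear bracket {\it algebraic}. The axioms imposed by supersymmetry are the purely odd case of the next definition, given for algebraic brackets in \cite[Definition 0.1]{CK4}.

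\begin{definition}\label{jordan}
An algebraic (resp.\ physical) Jordan $3$-superalgebra is a complex superspace $T$ with an even algebraic (resp.\ physical) $3$-bracket such that
\begin{align}
[a,b,c]&=(-1)^{p(a)p(b)+p(a)p(c)+p(b)p(c)}[c,b,a],\label{ax1}\\
[a,b,[x,y,z]]&=[[a,b,x],y,z]-(-1)^{p(x)(p(a)+p(b))+p(a)p(b)+p(a)}[x,[b,a,y],z]\label{ax2}\\
&\quad+(-1)^{(p(x)+p(y))(p(a)+p(b))}[x,y,[a,b,z]].\nonumber
\end{align}
\end{definition}

A purely even $T$ is called a Jordan triple system, and a purely odd $T$ is called an $N=6$ $3$-algebra. Throughout the paper spaces are linearly compact (this includes finite-dimensional spaces) and maps are continuous. As in \cite{CK3}, \cite{CK4}, we call $T$ {\it simple} if its bracket is non-zero and the operators $c\mapsto[a,b,c]$ have no common non-trivial closed invariant subsuperspace.

If $C$ is an anti-linear involutive automorphism of an algebraic Jordan $3$-superalgebra, then $[a,C(b),c]$ is the bracket of a physical one, and the two are said to be {\it trivially related}. The same formula goes back from physical to algebraic brackets. Hence a physical $T$ is trivially related to an algebraic one exactly when it has an anti-linear involutive automorphism.

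The simple algebraic $N=6$ $3$-algebras were classified in \cite{CK3}, and the physical ones in \cite[Theorem 1.17]{CK4}. The latter theorem gives nine families, depending on signs, matrices and changes of variables, and does not decide which of their members are isomorphic. The classification of simple Jordan $3$-superalgebras of arbitrary parity is proposed in the introduction of \cite{CK4}; to our knowledge it has not been carried out. In finite dimension, the simple Jordan triple systems are known from the work of Loos and Neher \cite{L}, \cite{N}, and the simple Jordan superpairs from that of Krutelevich \cite{Kr}. Serganova \cite{S1} classified real structures and involutions of finite-dimensional simple Lie superalgebras, without reference to a grading.

The first main result of this paper, Theorem \ref{main}(a), is the classification up to isomorphism of simple linearly compact Jordan $3$-superalgebras, both algebraic and physical. The purely odd physical case is written out in Corollary \ref{N6}. There the five infinite-dimensional families of \cite{CK4} reduce to one $3$-algebra $P^3(m)$ for each $m\geq1$, three further $3$-algebras $SW^3_+$, $SW^3_-$, $S^3$, and a line of pairwise non-isomorphic $3$-algebras $W^3_\lambda$, $\mathrm{Re}\,\lambda=-1/2$.

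The second result, Theorem \ref{main}(b), says that the $W^3_\lambda$ with $\lambda\notin\R$ are the only simple physical Jordan $3$-superalgebras which are not trivially related to an algebraic one. This corrects the last part of \cite[Theorem 1.17]{CK4}, where there are many more exceptions. The simplest of them is the space of $n\times n$ matrices with the bracket
\begin{equation}\label{An}
[a,b,c]=\pm i(a\bar bc-c\bar ba).
\end{equation}
Each of the maps $a\mapsto a^t$ and $a\mapsto\bar a$ changes the sign of this bracket. So the two signs give isomorphic $3$-algebras, and $a\mapsto\bar a^t$ is an anti-linear involutive automorphism.

Our approach is that of \cite{P}, \cite{CK3}, \cite{CK4}. In Section \ref{sec2} we replace $T$ by a simple Lie superalgebra with a short grading and a graded conjugation; the grading is now allowed to be inconsistent with the parity. The short gradings and the automorphism groups are known, and we recall them in Section \ref{sec3}. The work, done in the same section, is to find the conjugacy classes of graded conjugations.

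\section{Examples of Jordan 3-superalgebras}\label{sec1}
We treat the algebraic and the physical case together. For $z\in\C$ put $\tilde z=z$ in the first case and $\tilde z=\bar z$ in the second. An additive map $g$ is {\it semilinear} if $g(zx)=\tilde zg(x)$. A form is {\it sesquilinear} if it is linear in the first argument and semilinear in the second. All forms are non-degenerate. We write $\pi$ for the parity operator of a superspace and $C_0$ for complex conjugation of coordinates.

\begin{definition}
A short grading of a Lie superalgebra $\g$ is a $\Z$-grading $\g=\g_{-1}\oplus\g_0\oplus\g_1$ with $\g\neq\g_0$. A graded conjugation is a semilinear automorphism $\sigma$ of $\g$ such that $\sigma(\g_j)=\g_{-j}$ and $\sigma^2(x)=(-1)^{p(x)}x$.
\end{definition}
By Theorem \ref{tkk}, if $\g$ is simple, then $\g_{-1}$ is a simple Jordan $3$-superalgebra for the bracket
\begin{equation}\label{br}
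[a,b,c]=[[a,\sigma(b)],c].
\end{equation}
We give most examples as pairs $(\g,\sigma)$. That the maps $\sigma$ are graded conjugations is checked in Section \ref{sec3}.

Let $X$ be a finite-dimensional vector space with a bilinear form such that $(x,y)=\epsilon(y,x)$, $\epsilon=\pm1$. A {\it semi-isometry} is a semilinear map $h$ with $(hx,hy)=\widetilde{(x,y)}$.

\begin{lemma}\label{linalg}
Up to conjugation by isometries, the semi-isometries with $h^2=\eta=\pm1$ are as follows.
\begin{itemize}
\item[(a)] If $h$ is linear and $\eta=1$ (resp.\ $h$ is anti-linear and $\eta=\epsilon$), then $h$ is classified by its {\em index}, the dimension of its fixed space (resp.\ the number of positive squares of the hermitian form $(x,hy)$). The index is any integer from $0$ to $\dim X$ if $\epsilon=1$, and any even integer in this range if $\epsilon=-1$.
\item[(b)] In the remaining cases there is one class if $\dim X$ is even, and none otherwise.
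\end{itemize}
\end{lemma}
\begin{pf}
The two eigenspaces of a linear $h$ are orthogonal if $\eta=1$, and are isotropic and dual to each other if $\eta=-1$. An anti-linear $h$ is a real or a quaternionic structure. For $(\eta,\epsilon)=(1,1)$, $(1,-1)$, $(-1,-1)$, $(-1,1)$ the statement is then the classification of real symmetric, real symplectic, quaternionic hermitian and quaternionic skew-hermitian forms, respectively.
\end{pf}

On a plane with a basis of isotropic vectors $y_+,y_-$, $(y_+,y_-)=1$, the semi-isometries which exchange the lines $\C y_\pm$ are
$$j_\alpha:\quad y_+\mapsto\alpha y_-,\qquad y_-\mapsto\epsilon\alpha^{-1}y_+\qquad(\alpha\in\C^\times).$$
For $d=\diag(z^{-1},z)$ we have
\begin{equation}\label{j}
dj_\alpha d^{-1}=j_{z\tilde z\alpha},\qquad j_\alpha^2=\epsilon\diag(\tilde\alpha/\alpha,\alpha/\tilde\alpha),\qquad j_{-\alpha}=-j_\alpha .
\end{equation}
Thus, under diagonal isometries, every linear $j_\alpha$ is conjugate to $j_1$. An anti-linear $j_\alpha$ with scalar square is conjugate to exactly one of $\pm j_1,\pm j_i$, and in this case $j_1^2=\epsilon$, $j_i^2=-\epsilon$. In the examples $h$ runs over representatives of the classes of Lemma \ref{linalg}, unless it is given explicitly.

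\begin{example}\label{exA}\em
Let $E=U\oplus W$ be a sum of two non-zero superspaces, with $E_{\0}\neq0\neq E_{\1}$ and of total dimension at least $3$. We exclude the case $\dim U=\dim W=(1|1)$. Let $\g=psl(E)$ and $\g_{-1}=\Hom(W,U)$, $\g_1=\Hom(U,W)$. First let $\sigma(x)=JxJ^{-1}$, where $J$ is a semilinear map exchanging $U$ and $W$, and put $\dim U=(m|n)$.
\begin{itemize}
\item[(a)] $J$ is even and $J^2=\pi$. This gives one algebraic example for each unordered pair $\{m,n\}$ and one physical example for each ordered pair $(m,n)$.
\item[(b)] (Physical.) $J$ is odd and $J^2=i\pi$. This gives one example for each unordered pair $\{m,n\}$.
\end{itemize}
Next let $\sigma(x)=-i^{p(x)}x^*$, where $B(xu,v)=B(u,x^*v)$ for a sesquilinear form $B$ with $U\perp W$.
\begin{itemize}
\item[(c)] (Algebraic.) $B$ is even or odd, and symmetric or skew-symmetric in the ordinary sense. The invariants are the parity of $B$, its symmetry type, and the unordered pair $\{\dim U,\dim W\}$ up to simultaneous reversal of parity.
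\item[(d)] (Physical.) $B=B_0\oplus iB_1$, where $B_k$ is a hermitian form on $E_{\bar k}$. Let $u_k,w_k$ be the isometry classes of the restrictions of $B_k$ to $U_{\bar k},W_{\bar k}$. The invariant is the quadruple $(u_0,u_1,w_0,w_1)$, up to the equivalence generated by
\begin{equation}\label{moves}
(u_0,u_1,w_0,w_1)\sim(-u_1,u_0,-w_1,w_0),\qquad(u_0,u_1,w_0,w_1)\sim(w_0,w_1,u_0,u_1).
\end{equation}
\end{itemize}
\end{example}

\begin{example}\label{exO}\em
Let $\g=osp(E)$, the form being symmetric on $E_{\0}$ and skew-symmetric on $E_{\1}$. Let $\sigma=\Ad g$ for an even semi-isometry $g$, as follows.
\begin{itemize}
\item[(a)] $E=\langle y_+,y_-\rangle\perp X$, where $y_\pm$ are even of degree $\pm1$, and $X$ has degree $0$ and dimension $(m|2n)$, with $n\geq1$, $(m,n)\neq(0,1),(2,1)$. Take $g=j_1\oplus h$ with $h^2=\pi$. In the algebraic case $h$ has an index $r$ on $X_{\0}$, and $r\sim m-r$. In the physical case there are $(m+1)(n+1)$ choices of $h$; if $m$ is even there is one more example, $g=j_i\oplus h$ with $h^2=-\pi$.
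\item[(b)] $E=U\oplus U'$, where $U,U'$ are isotropic of degrees $\mp1/2$ and $\dim U=(m|n)$, with $m,n\geq1$, $(m,n)\neq(1,1),(2,1)$. The map $g$ exchanges $U$ and $U'$ and is determined by the even form $B(u,v)=(u,gv)$ on $U$. This form is symmetric or skew-symmetric in the algebraic case, and hermitian or anti-hermitian in the physical case, in the ordinary sense. It is taken up to isometry and sign.
\end{itemize}
\end{example}

\begin{example}\label{exQP}\em
(Algebraic.) Let $V=U\oplus W$ be a sum of two non-zero vector spaces of degrees $\mp1/2$, with $\dim V\geq3$.
\begin{itemize}
\item[(a)] $\g=psq(V)$, with even part $pgl(V)$ and odd part $sl(V)$, and $\sigma(x)=-\zeta^{p(x)}x^*$. Here $\zeta=\pm i$, and $*$ is the adjoint for a symmetric or skew-symmetric form with $U\perp W$. The invariants are $\zeta$, the symmetry type and $\{\dim U,\dim W\}$.
\item[(b)] $\g=P(V)$, with even part $sl(V)$ and odd part $S^2V\oplus\Lambda^2V^*$, where $\dim U=\dim W$. There are two examples: $\sigma$ is induced by $g\in GL(V)$ exchanging $U$ and $W$, with $g^2=i$ or $g^2=-i$.
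\end{itemize}
\end{example}

\begin{example}\label{exDF}\em
Let $Y_1,Y_2,Y_3$ be copies of the symplectic plane, and let $s_1+s_2+s_3=0$, $s_1s_2\neq0$. The simple Lie superalgebra $\Gamma(s_1,s_2,s_3)$ has odd part $Y_1\otimes Y_2\otimes Y_3$. Its even part is the sum of those $sl(Y_k)=S^2Y_k$ for which $s_k\neq0$, and
$$[a_1\otimes a_2\otimes a_3,b_1\otimes b_2\otimes b_3]=\sum_{k}s_k\Big(\prod_{l\neq k}(a_l,b_l)\Big)a_kb_k .$$
It depends only on $t=s_1/s_2$, and we denote it by $\Gamma_t$. It is one of the $D(2,1;\alpha)$ if $t\neq-1$, and $\Gamma_{-1}=psl(2|2)$. Let $\tau$ be the flip of the first two factors. If $t\neq-1$ we take $s_3=1$ and $\theta=\tau$. If $t=-1$ we take $s_1=1$ and $\theta=i\tau$.

The odd part of $F(4)$ has the same shape, with $Y_3$ symplectic of dimension $4$. Here $Y_2$ is the standard $sl_2$-module and $Y_1\otimes Y_3$ is the spin module of $so_7$, restricted to $so_2\oplus so_5$.

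Grade $\g=\Gamma_t$ or $F(4)$ by giving $y_\pm$ degree $\pm1/2$ in $Y_1$ and $Y_2$, and giving $Y_3$ degree $0$. We keep one $t$ from each pair $\{t,t^{-1}\}$, and define $\sigma$ on the odd part.
\begin{itemize}
\item[(a)] For $F(4)$, and for $\Gamma_t$ with $\tilde t=t$, let $\sigma=j_\alpha\otimes j_{\alpha'}\otimes h$. Here $\alpha=\alpha'=1$ in the algebraic case and $\alpha,\alpha'\in\{1,i\}$ in the physical case. We require $h^2=-1$ if $\alpha=\alpha'$, and $h^2=1$ otherwise.
\item[(b)] For $\Gamma_t$ with $t\tilde t=1$, let $\sigma=\theta\circ(j_1\otimes j_1\otimes h)$. In the physical case $h=\pm j_1$. In the algebraic case $h=j_1$ if $t=1$, and $h=\pm1$ if $t=-1$.
\end{itemize}
For $t=\pm1$ the order of $\alpha,\alpha'$ is immaterial. For $t=-1$, in the physical case, $h\sim-h$.
\end{example}

\begin{example}\label{exH}\em
Let $\g$ be $H(m,n)$ ($m$ even) or $K(m,n)$ ($m$ odd), where $n\geq2$, and $n\geq5$ if $m=0$; or let $\g$ be $S(1,2)$ or $E(1,6)$. We use the notation of \cite{CK2}, \cite{CK3}. Let $E$ be the component of degree $-1$ in the principal grading of $\g$, by which we mean, for $S(1,2)$, the grading of type $(2|1,1)$. Its dimension is $(2\lfloor m/2\rfloor\,|\,n)$, $(0|4)$, $(0|6)$, respectively. It carries a form which is skew-symmetric on $E_{\0}$ and symmetric on $E_{\1}$.

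An even semilinear map $g$ of $E$ is a {\it similitude} if $(gx,gy)=\nu\widetilde{(x,y)}$ for some $\nu\in\C^\times$. For $S(1,2)$ and $E(1,6)$ we also require $g$ to be {\it proper}, that is, to preserve each of the two families of maximal isotropic subspaces. A similitude extends uniquely to a semilinear automorphism of $\g$ preserving the principal grading (Proposition \ref{aut}).

Write $E=\langle y_+,y_-\rangle\perp X$ with $y_\pm$ odd, and consider the short grading of $\g$ in which $\deg y_\pm=\pm1$, $\deg X=0$. For $S(1,2)$ it has type $(0|1,0)$. Let $\sigma$ be induced by
\begin{equation}\label{gH}
gy_+=y_-,\qquad gy_-=-y_+,\qquad g|_X=ih,
\end{equation}
where $h$ is an even semi-isometry.
\begin{itemize}
\item[(a)] (Algebraic.) $h^2=-\pi$, and $h$ has index $r$ on $X_{\1}$. Here $0\leq r\leq n-2$ for $H$ and $K$, $r=1$ for $S(1,2)$, and $r=1$ or $3$ for $E(1,6)$.
\item[(b)] (Physical.) $h^2=\pi$. For $H$ and $K$ there is one example if $n$ is even, and none if $n$ is odd. For $S(1,2)$ there are two, $h=\pm j_i$. For $E(1,6)$ there is none.
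\end{itemize}
We denote the physical example with $n=2$ by $P^3(m)$. It is $P^3(m,\varphi;\bar{\ })_+$ of \cite[Example 1.12]{CK4}, for $\varphi:p_k\leftrightarrow q_k$, $t\mapsto-t$.
\end{example}

\begin{example}\label{exSW}\em
Let $\g=S(1,2)$ with the grading of type $(0|1,1)$. Then $E=U\oplus U'$, where $U=\langle\partial_{\xi_1},\partial_{\xi_2}\rangle$ and $U'=\langle\xi_1\partial_x,\xi_2\partial_x\rangle$ are isotropic of degrees $\mp1$. Let $\sigma$ be induced by the similitude $g$ which exchanges $U$ and $U'$ and satisfies $g^2=-1$ and $(u,gv)=B(u,v)$ on $U$. There are two algebraic examples, with $B$ symmetric or skew-symmetric. There are two physical examples $SW^3_\pm$, with $B$ a multiple of the hermitian form $\diag(1,\pm1)$. Explicitly, $SW^3_\pm$ is $\C[[x]]^2$ with the bracket
\begin{equation}\label{SW}
[a,b,c]=\langle a,b\rangle c'-\langle a,b'\rangle c-\langle c,b\rangle a'+\langle c,b'\rangle a,\qquad\langle a,b\rangle=i(a_1\bar b_1\pm a_2\bar b_2).
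\end{equation}
\end{example}

\begin{example}\label{exW}\em
Let $\cO_n=\C[[x_1,\dots,x_n]]$, $D_k=\partial/\partial x_k$, and let $\lambda+\tilde\lambda=-1$. Define $[a,b,c]$ on $\cO_2$ and on $\cO_3/\C1$, respectively, as
\begin{equation}\label{dets}
\det\begin{pmatrix}\lambda a&\tilde\lambda b^\dag&\lambda c\\D_1a&D_1b^\dag&D_1c\\D_2a&D_2b^\dag&D_2c\end{pmatrix},\qquad
\det\begin{pmatrix}D_1a&D_1b^\dag&D_1c\\D_2a&D_2b^\dag&D_2c\\D_3a&D_3b^\dag&D_3c\end{pmatrix}.
\end{equation}
In the physical case $b^\dag=\bar b$, and we obtain $W^3_\lambda$ and $S^3$. Up to normalization these occur in \cite[Examples 1.14--1.16]{CK4}, with $\beta=\bar\lambda/\lambda$. In the algebraic case $\lambda=-1/2$ and each determinant gives two examples \cite{CK3}: either $b^\dag=b$, or $b^\dag$ is obtained from $b$ by changing the signs of $x_1$ and $x_2$. The Lie superalgebras are $SKO(2,3;\tilde\lambda/\lambda)$ and $SHO(3,3)$.
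\end{example}

We can now state the classification.

\begin{theorem}\label{main}
\begin{itemize}
\item[(a)] A simple linearly compact algebraic or physical Jordan $3$-superalgebra is either a finite-dimensional Jordan triple system, or is isomorphic to one of those in Examples \ref{exA}--\ref{exW}. All of the latter are simple, and two of them are isomorphic only when this is indicated in the examples.
\item[(b)] A simple linearly compact physical Jordan $3$-superalgebra is trivially related to an algebraic one if and only if it is not isomorphic to $W^3_\lambda$ with $\lambda\neq-1/2$.
\end{itemize}
\end{theorem}
\begin{pf}
By Theorem \ref{tkk} we have to classify the pairs $(\g,\sigma)$ with $\g$ simple. The candidates for the graded Lie superalgebra $\g$ are given by Proposition \ref{gradings}, and the repetitions among them are removed in Remark \ref{overlap}. Their graded conjugations are classified in Propositions \ref{classical}, \ref{propDF}, \ref{cartan} and \ref{SKO}. This gives (a). Part (b) is Proposition \ref{related}.
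\end{pf}

\begin{corollary}\label{N6}
The simple linearly compact physical $N=6$ $3$-algebras are the following.
\begin{itemize}
\item[-] Finite-dimensional:
\begin{itemize}
\item[(i)] $A^3(m,n;p,q)$, with $mn>1$, $0\leq p\leq m$, $0\leq q\leq n$: the $m\times n$ matrices with the bracket $ab^\dag c-cb^\dag a$, where $b^\dag=\diag(I_q,-I_{n-q})\,\bar b^t\diag(I_p,-I_{m-p})$;
\item[(ii)] for $n\geq2$, the $n\times n$ matrices with the bracket $i(a\bar bc-c\bar ba)$;
\item[(iii)] for $n\geq2$, the standard symplectic space $\C^{2n}$ with one of the $n+2$ brackets
$$(a,b^\dag)c+(b^\dag,c)a+(a,c)b^\dag,$$
where either $b^\dag=i\bar b$, or $\dag$ is an anti-linear semi-isometry with square $-1$ and index $0,2,\dots,2n$.
\end{itemize}
\item[-] Infinite-dimensional: $P^3(m)$ $(m\geq1)$, $SW^3_+$, $SW^3_-$, $S^3$, $W^3_\lambda$ $(\mathrm{Re}\,\lambda=-1/2)$.
\end{itemize}
The isomorphisms within this list are generated by $A^3(m,n;p,q)\cong A^3(n,m;n-q,p)$.
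\end{corollary}
\begin{pf}
We select the examples in which $\g_{-1}$ is odd. In Example \ref{exA} we may then take $U$ even and $W$ odd. Parts (d) and (b) give (i) and (ii), and (\ref{moves}) gives the stated isomorphisms.

In Example \ref{exO}(a) we need $m=0$. For $x\in X$ let $y_\pm\wedge x\in\g_{\pm1}$ be the operator $w\mapsto(x,w)y_\pm-(y_\pm,w)x$. Evaluating on $y_+$ we find
$$[[y_-\wedge a,y_+\wedge b],y_-\wedge c]=-y_-\wedge\big((a,b)c+(b,c)a+(a,c)b\big).$$
For $g=j_\alpha\oplus h$ this gives (iii) with $b^\dag=-\alpha^{-1}hb$. The remaining cases are Example \ref{exH} with $n=2$ and Examples \ref{exSW}, \ref{exW}.
\end{pf}

\section{The Tits--Kantor--Koecher construction}\label{sec2}
The construction is classical. Its version for Jordan superpairs is in \cite{Kr}, and its version for $N=6$ $3$-algebras is in \cite{P}, \cite{CK3}, \cite{CK4}. We give the proof in order to fix the signs and the topology.

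\begin{theorem}\label{tkk}
Formula (\ref{br}) gives a bijection between isomorphism classes of pairs $(\g,\sigma)$, where $\g$ is a simple linearly compact Lie superalgebra with a short grading and $\sigma$ is a graded conjugation, and isomorphism classes of simple linearly compact Jordan $3$-superalgebras $T$. Every linear or anti-linear isomorphism between two such $3$-superalgebras extends uniquely to a grading preserving isomorphism which intertwines the graded conjugations.
\end{theorem}
\begin{pf}
Given $(\g,\sigma)$, axiom (\ref{ax1}) follows from the Jacobi identity and $[\g_{-1},\g_{-1}]=0$. Since $\sigma^{-1}(a)=(-1)^{p(a)}\sigma(a)$, we have
\begin{equation}\label{ong1}
[[a,\sigma(b)],\sigma(y)]=-(-1)^{p(a)p(b)+p(a)}\sigma([b,a,y]).
\end{equation}
Hence (\ref{ax2}) says that $\ad[a,\sigma(b)]$ is a derivation. If $N\subset\g_{-1}$ is a closed $\g_0$-submodule, the closure of $N+[N,\g_1]+[[N,\g_1],\g_1]$ is an ideal. So $\g_{-1}$ is irreducible. Simplicity of $\g$ also implies that $[\g_{-1},\g_1]$ is dense in $\g_0$, and that $\g_0$ acts faithfully on $\g_{-1}\oplus\g_1$. In particular $T=\g_{-1}$ is simple.

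Conversely, let $T$ be simple. Put $\g_{-1}=T$, and let $\g_1=\sigma(T)$ be a copy of $T$ such that $\sigma$ is semilinear. Define $\sigma$ on $\g_1$ by $\sigma^2=\pi$. Define the operator $D_{a,b}=[a,\sigma(b)]$ on $\g_{-1}\oplus\g_1$ by (\ref{br}) and (\ref{ong1}). These formulas give
$$\sigma D_{a,b}\sigma^{-1}=-(-1)^{p(a)p(b)+p(b)}D_{b,a},$$
which means that $\sigma[x,w]\sigma^{-1}=[\sigma x,\sigma w]$ for $x\in\g_{-1}$, $w\in\g_1$. For $D=D_{a,b}$, axiom (\ref{ax2}) says that
\begin{equation}\label{der}
[D,[x,w]]=[Dx,w]+(-1)^{p(D)p(x)}[x,Dw]
\end{equation}
holds on $\g_{-1}$. Conjugating by $\sigma$, we see that it holds on $\g_1$ as well. Axiom (\ref{ax1}) and its image under $\sigma$ are the remaining non-trivial cases of the Jacobi identity.

A continuous multilinear map of linearly compact spaces extends to their completed tensor product. Let $\g_0$ be the image of $\g_{-1}\widehat\otimes\,\g_1$ in $\End(\g_{-1}\oplus\g_1)$, with the quotient topology. It is linearly compact, and by (\ref{der}) the commutator is a continuous operation on it. We obtain a linearly compact Lie superalgebra $\g$ with a graded conjugation $\sigma$.

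To see that $\g$ is simple, note that $\g_{-1}$, and hence $\g_1$, is an irreducible $\g_0$-module. The centralizer of $\g_{-1}$ in $\g_1$ is a proper closed submodule, so it is zero. Let $N$ be the centralizer of $\g_{-1}$ in $\g_0$. Then $[[N,\g_1],\g_{-1}]\subset N\neq\g_0$, so the submodule $[N,\g_1]$ is not dense in $\g_1$. It is therefore zero, and $N=0$. Consequently, by taking brackets with $\g_{-1}$, any non-zero closed ideal meets $\g_{-1}$. It then contains $\g_{-1}$, $\g_0$ and $\g_1$.

The construction is functorial for linear and anti-linear isomorphisms. By the first paragraph it recovers $(\g,\sigma)$ from $T$, because a continuous linear map of linearly compact spaces has closed image, and is a homeomorphism if it is bijective.
\end{pf}

\section{Classification of graded conjugations}\label{sec3}
Two graded conjugations of $\g$ are {\it equivalent} if they are conjugate by a linear automorphism preserving the grading. We write $\gamma(z)$ for the automorphism acting as $z^j$ on $\g_j$. A semilinear automorphism $\sigma$ reverses the grading exactly when
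\begin{equation}\label{gamma}
\sigma\gamma(z)\sigma^{-1}=\gamma(\tilde z^{-1})\qquad(z\in\C^\times).
\end{equation}
In that case $\g_{-1}$ and $\g_1$ have the same dimension or, if $\dim\g=\infty$, the same growth and size. These invariants are not affected by complex conjugation. So, as in \cite{CK4}, the following list applies in both cases.

\begin{proposition}[{\cite[Propositions 3.1, 3.3]{CK3}}]\label{gradings}
Let $\g$ be a simple linearly compact Lie superalgebra with a short grading such that $\g_{-1}$ and $\g_1$ have the same dimension (resp.\ growth and size). Then $\g$ is one of the following:
\begin{itemize}
\item[-] a finite-dimensional simple Lie algebra;
\item[-] $psl(E)$, $osp(E)$, $psq(V)$ or $P(V)$, graded as in Examples \ref{exA}--\ref{exQP}, the excluded gradings of $psl(2|2)$, $osp(2|2)$, $osp(4|2)$ being allowed;
\item[-] $D(2,1;\alpha)$ or $F(4)$, graded as in Example \ref{exDF};
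\item[-] $H(m,n)$, $K(m,n)$, $S(1,2)$ or $E(1,6)$, graded as in Examples \ref{exH}, \ref{exSW};
\item[-] $SHO(3,3)$ or $SKO(2,3;\beta)$, with the consistent grading of type $(0,\dots,0|1,1,1)$.
\end{itemize}
\end{proposition}

On matrices put $\delta(x)=-i^{p(x)}x^t$. This is a form of the supertranspose automorphism. In the next statement the finite-dimensional cases are in \cite{S2}, \cite{GP}. The infinite-dimensional cases of (d) are \cite[Proposition 2.1, Theorem 4.2, Table 1]{CK2}, and (e) is Rudakov's theorem \cite{R}.

\begin{proposition}\label{aut}
\begin{itemize}
\item[(a)] If $\dim E\neq(2|2)$, then $\Aut psl(E)$ is generated by $\delta$ and the maps $\Ad g$, with $g$ even or odd.
\item[(b)] $\Aut osp(E)=(O(E_{\0})\times Sp(E_{\1}))/\{\pm1\}$ and $\Aut F(4)=(Spin_7\times SL_2)/\{\pm1\}$.
\item[(c)] $\Aut psq(V)=PGL(V)\rtimes\langle\delta\rangle$, with $\delta$ of order $4$, and $\Aut P(V)=GL(V)/\{\pm1\}$.
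\item[(d)] For $\g$ as in Example \ref{exH}, $\Aut\g$ preserves the principal filtration and equals $\cU\rtimes R$. Here $\cU$ is the prounipotent group acting trivially on the associated graded algebra, and $R$ is the group preserving the principal grading. Restriction to $E$ identifies $R$ with $\C^\times\cdot(Sp(E_{\0})\times O(E_{\1}))$ for $H$ and $K$, and with $\C^\times\cdot SO(E)$ for $S(1,2)$ and $E(1,6)$.
\item[(e)] Every automorphism of the Lie algebra $W_2$ of formal vector fields in two variables is induced by a unique change of variables. The same holds for the Lie algebra $S_3$ of divergence-free fields in three variables and changes of variables with constant Jacobian.
\end{itemize}
\end{proposition}
Each algebra in Proposition \ref{aut} has a split real form whose conjugation $C_0$ preserves the gradings in question. The anti-linear automorphisms are the products of the linear ones with $C_0$. For $S(1,2)$ and $E(1,6)$, the map $C_0$ fixes a maximal isotropic subspace of $E$, so it is proper.

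\begin{remark}\label{overlap}\em
The gradings excluded from Examples \ref{exA} and \ref{exO} occur elsewhere in Section \ref{sec1}. Indeed $osp(2|2)\cong sl(2|1)$, $osp(4|2)=D(2,1;1)$, and $\dim U=\dim W=(1|1)$ gives $\Gamma_{-1}$. Further, $SKO(2,3;-1)\cong H(2,2)$; this is the isomorphism $\mathfrak b_{a,-a}(2;2)\cong\mathfrak h(2|2)$ of \cite[\S2.1]{LS}. The odd part of $H(2,2)$ is a sum of two non-isomorphic irreducible modules over the even part, so its consistent short grading is unique up to reversal. From now on $\beta\neq-1$.

After this, graded Lie superalgebras from different families are not isomorphic. In finite dimension, by \cite{K}, a Lie superalgebra recurs only in two cases. One is $psl(2|2)$, where $\dim\g_{-1}$ separates the gradings. The other is $osp(E)$, where Proposition \ref{aut}(b) separates the gradings (a) and (b). The infinite-dimensional algebras of Example \ref{exH} are distinguished by their growth and by the group $R$, and only one of the two gradings of $S(1,2)$ is consistent. Finally, $SKO(2,3;\beta)$ and $SHO(3,3)$ have the simple even parts $W_2$ and $S_3$, whereas the even parts of $H(m,2)$, $K(m,2)$, $S(1,2)$ are not simple.
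\end{remark}

\begin{lemma}\label{autDF}
\begin{itemize}
\item[(a)] The semilinear isomorphisms $\Gamma(s_1,s_2,s_3)\to\Gamma(s'_1,s'_2,s'_3)$ are given on the odd part by the maps $c\rho\circ(g_1\otimes g_2\otimes g_3)$, where the $g_k$ are semi-isometries, $\rho$ is a permutation of the factors, and $c^2s'_{\rho(k)}=\tilde s_k$ for all $k$.
\item[(b)] The graded algebras $\Gamma_t$ and $\Gamma_{t'}$ are isomorphic if and only if $t'=t^{\pm1}$. The semilinear automorphisms of $\Gamma_t$ or $F(4)$ which preserve (resp.\ reverse) the grading are
$$g_1\otimes g_2\otimes h\quad(\g=F(4)\text{ or }\tilde t=t),\qquad\theta\circ(g_1\otimes g_2\otimes h)\quad(t\tilde t=1),$$
where $g_1,g_2,h$ are semi-isometries and $g_1,g_2$ are both diagonal (resp.\ both antidiagonal).
\end{itemize}
\end{lemma}
\begin{pf}
An isomorphism permutes the ideals $sl(Y_k)$ and is induced on each of them by a semi-isometry. By Schur's lemma it has the stated form on the odd part. When $s_3=0$ we also use that every semilinear bijection of the plane $Y_3$ is a multiple of a semi-isometry. Substitution in the bracket gives the condition on $c$. Compatibility with the gradings forces $\rho\in\{1,\tau\}$, and (b) follows for $\Gamma_t$.

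For $F(4)$, the centralizer of the grading in $Spin_7\times SL_2$ is connected, so it consists of the maps $g_1\otimes g_2\otimes h$ with $g_1,g_2$ diagonal. An element reversing the grading exists, because the Weyl group contains $-1$. It normalizes $Sp(Y_3)$, which has no outer automorphisms, and it preserves the form on $Y_1\otimes Y_3$. Hence it has the stated form. Composing with $C_0$ gives the anti-linear case.
\end{pf}

\begin{proposition}\label{classical}
The pairs $(\g,\sigma)$, with $\g$ graded as in Examples \ref{exA}, \ref{exO} or \ref{exQP}, are classified as stated in these examples.
\end{proposition}
\begin{pf}
Let $\g=psl(E)$. We first show that, also for $\dim E=(2|2)$, an automorphism carrying one grading of Example \ref{exA} to another lies in the group of Proposition \ref{aut}(a). In the notation of $\Gamma_{-1}$, the spaces $\Hom(E_{\0},E_{\1})$ and $\Hom(E_{\1},E_{\0})$ correspond to two lines in $Y_3$. The projection onto $W$ has non-zero supertrace. Hence the grading derivation has a non-zero component in $sl(Y_3)$, with these lines as eigenlines. By Lemma \ref{autDF}(a), our automorphism permutes the two lines. After composing with $\delta$ and an odd $\Ad g$ if necessary, it preserves each line and each simple ideal of $\g_{\0}$. It is then an even $\Ad g$.

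So in all cases a graded conjugation is $\Ad J$ or $x\mapsto-i^{p(x)}x^*$, for a homogeneous semilinear map $J$ or a homogeneous sesquilinear form $B$. These four kinds are pairwise non-conjugate. Indeed, they differ in whether they exchange $sl(E_{\0})$ with $sl(E_{\1})$, and whether they exchange $\Hom(E_{\0},E_{\1})$ with $\Hom(E_{\1},E_{\0})$. Since the odd elements generate the associative algebra $\End E$, the map $\sigma$ determines $J$ or $B$ up to a scalar. It reverses the grading exactly when $J$ exchanges $U$ and $W$, resp.\ when $U\perp W$. The isomorphisms of graded algebras are generated by even isomorphisms of $U$ and of $W$, by reversal of the parity of $E$, and by $\delta$, which exchanges the roles of $U$ and $W$.

Suppose $\sigma=\Ad J$. The condition on $\sigma^2$ is $J^2=c\pi$ with $c\in\C^\times$. As $J$ commutes with $J^2$, we get $\tilde c=(-1)^{p(J)}c$. Rescaling $J$ multiplies $c$ by $z\tilde z$. Thus in the linear case $J$ is even and we may take $c=1$. In the anti-linear case we reach exactly one of $c=\pm i^{p(J)}$. Given $c$ and $p(J)$, the map $J$ is determined by $J|_U$, so it is unique up to an even automorphism of $W$. Parity reversal changes $((m|n),c)$ to $((n|m),-c)$. In the anti-linear case write $J=MC_0$. Conjugation by $\delta$ replaces $J$ by $(M^t)^{-1}\pi C_0$, whose square is $(-1)^{p(J)}c^{-1}\pi=c\pi$. So $\delta$ keeps $c$ and replaces $\dim U$ by $\dim W$, which is $(m|n)$ for even $J$ and $(n|m)$ for odd $J$. This gives Example \ref{exA}(a),(b).

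Suppose $\sigma(x)=-i^{p(x)}x^*$, so that $\sigma^2(x)=(i\,\tilde{\imath})^{p(x)}x^{**}$. In the linear case we need $x^{**}=x$, that is, $B$ is symmetric or skew-symmetric. Such a form is determined up to isometry by its parity, its symmetry type and the dimensions. In place of $\delta$ we may use $\sigma$ itself as a generator; it exchanges $U$ and $W$ and keeps $B$. This gives (c).

In the anti-linear case we need $x^{**}=\pi x\pi$, that is, $B(u,v)=c\,\overline{B(v,\pi u)}$ for some $c$. Applying this twice gives $|c|^2(-1)^{p(B)}=1$. Hence $B$ is even, and after rescaling $c=1$. Thus $B=B_0\oplus iB_1$ as in (d), uniquely up to a real factor. After parity reversal, $iB$ is again of this shape. This is the first relation in (\ref{moves}), and its square accounts for the factor $-1$. In a suitable basis
\begin{equation}\label{diagB}
\sigma(x)=-i^{p(x)}d\bar x^td^{-1},
\end{equation}
where $d$ is diagonal with entries $\pm1$ on $E_{\0}$ and $\pm i$ on $E_{\1}$. Since $d^{-1}=\pi d$, this map commutes with $\delta$. This gives the second relation in (\ref{moves}).

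Let $\g=osp(E)$. Then $\sigma=\Ad g$ for an even semi-isometry $g$, unique up to sign, which reverses the degrees in $E$ and satisfies $g^2=\eta\pi$, $\eta=\pm1$. For the grading (a), $g=j_\alpha\oplus h$. In the linear case (\ref{j}) gives $\eta=1$ and lets us take $\alpha=1$; the change $g\mapsto-g$ then replaces $r$ by $m-r$. In the anti-linear case there is a unique choice of the sign of $g$ for which $j_\alpha$ is conjugate to $j_1$ (if $\eta=1$) or to $j_i$ (if $\eta=-1$). It remains to apply Lemma \ref{linalg} to $X_{\0}$ and $X_{\1}$.

For the grading (b), the even semi-isometries exchanging $U$ and $U'$ correspond bijectively to the even sesquilinear forms $B(u,v)=(u,gv)$ on $U$. We have $\widetilde{B(u,v)}=(gu,g^2v)$ and $B(v,u)=(gu,\pi v)$. So $g^2=\eta\pi$ means $\widetilde{B(u,v)}=\eta B(v,u)$. The isometries preserving the grading form the group $GL(U_{\0})\times GL(U_{\1})$, and (b) follows.

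Let $\g=psq(V)$. The parity automorphism is $\delta^2\notin PGL(V)$. Since $C_0\delta C_0=\delta^{-1}$, the square of an anti-linear automorphism lies in $PGL(V)$. So $\sigma$ is linear and lies in $PGL(V)\delta^{\pm1}$, that is, $\sigma(x)=-\zeta^{p(x)}x^*$ with $\zeta=\pm i$. As above, the form is symmetric or skew-symmetric and $U\perp W$. The number $\zeta$ is an invariant because $\Aut\g/PGL(V)$ is abelian. The symmetry type is determined by the fixed subalgebra of $\sigma$.

Let $\g=P(V)$. Then $\sigma$ is induced by a semilinear map $g$ of $V$, unique up to sign, which exchanges $U$ and $W$. The condition on $\sigma^2$ is $g^2=\pm i$. An anti-linear $g$ does not commute with $i$, so $g$ is linear. It is determined by $g^2$ up to conjugation by $GL(W)$.
\end{pf}

\begin{proposition}\label{propDF}
The graded conjugations of $\Gamma_t$ and $F(4)$ are classified as stated in Example \ref{exDF}.
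\end{proposition}
\begin{pf}
We use Lemma \ref{autDF}(b), and first allow conjugation only by the maps not involving $\theta$. The condition is $\sigma^2=-1$ on the odd part. The triple $(g_1,g_2,h)$ is determined by $\sigma$ up to an even number of sign changes.

If $\sigma=g_1\otimes g_2\otimes h$, each factor has square $\pm1$, and the product of the three squares is $-1$. By (\ref{j}), moving signs into $h$, we may take $g_1=j_\alpha$ and $g_2=j_{\alpha'}$ as in Example \ref{exDF}(a). In the anti-linear case this normalization fixes the signs, so $\alpha$, $\alpha'$ and the class of $h$ are invariants. In the linear case there is only one class of $h$.

Now let $\sigma=\theta\circ(g_1\otimes g_2\otimes h)$, and write $\theta=c\tau$. Then
$$\sigma^2=c\tilde c\;g_2g_1\otimes g_1g_2\otimes h^2 .$$
Thus $g_2g_1=\pm1$. We choose the signs so that $g_2g_1=-1$; this determines $h$. Conjugation by $d_1\otimes d_2\otimes k$ replaces the triple by $(d_2g_1d_1^{-1},d_1g_2d_2^{-1},khk^{-1})$. So we can reach $g_1=g_2=j_1$, and the class of $h$ is the only invariant. The condition $c\tilde c\,h^2=-1$ and Lemma \ref{linalg} give Example \ref{exDF}(b).

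Finally, $\theta$ is a linear automorphism only for $t=\pm1$, and then $\theta\sigma\theta^{-1}=(c/\tilde c)\,\tau\sigma\tau$. This gives the identifications at the end of the example.
\end{pf}

For the remaining algebras we pass to a reductive group, as in \cite[Remark 3.8]{CK4}. The next lemma lets us do this without moving the grading.

\begin{lemma}\label{root}
Let $\cU$ be a normal subgroup of a group, and suppose that each element of $\cU$ has a unique square root in $\cU$. Let $\sigma=u\sigma_0$ with $u\in\cU$ and $\sigma^2=\sigma_0^2$. Then $\sigma=v\sigma_0v^{-1}$, where $v\in\cU$ commutes with every element that commutes with $u$.
\end{lemma}
\begin{pf}
Let $v$ be the square root of $u$. We have $\sigma_0u\sigma_0^{-1}=u^{-1}$, hence $\sigma_0v\sigma_0^{-1}=v^{-1}$ by uniqueness. So $v\sigma_0v^{-1}=v^2\sigma_0=\sigma$. The last assertion also follows from uniqueness.
\end{pf}

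The lemma applies to prounipotent groups, where $v=\exp(\frac12\log u)$.

\begin{proposition}\label{cartan}
The graded conjugations of $H(m,n)$, $K(m,n)$, $S(1,2)$ and $E(1,6)$ are classified as stated in Examples \ref{exH} and \ref{exSW}.
\end{proposition}
\begin{pf}
By Proposition \ref{aut}(d), the group of linear and anti-linear automorphisms is $\cU\rtimes\hat R$, where $\hat R=R\cup RC_0$ is the group of linear and anti-linear similitudes of $E$. The parity automorphism and all $\gamma(z)$ lie in $R$. Hence, by (\ref{gamma}), the projection $\sigma_0\in\hat R$ of a graded conjugation $\sigma$ is a graded conjugation, and $u=\sigma\sigma_0^{-1}$ commutes with all $\gamma(z)$. By Lemma \ref{root}, $\sigma$ is equivalent to $\sigma_0$. Projecting also shows that equivalent elements of $\hat R$ are conjugate by a grading preserving element of $R$. We must therefore classify the similitudes $g$ which reverse the degrees in $E$ and satisfy $g^2=\pi$, up to conjugation by linear similitudes preserving the degrees.

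Take the grading of Example \ref{exH}, and let $gy_+=\alpha y_-$. Conjugating by the similitude which is $1$ on $y_+$, $\alpha^{-1}$ on $y_-$ and $\alpha^{-1/2}$ on $X$, we get $\alpha=1$. Then $g^2=\pi$ gives $gy_-=-y_+$. So $\nu=-1$, and $g$ has the form (\ref{gH}) with $i\,\tilde{\imath}\,h^2=\pi$. A similitude which preserves this normalization is $\diag(z,\tilde z)\oplus wk$, where $w^2=z\tilde z$ and $k$ is an isometry of $X$. Since $\tilde w=w$, it replaces $h$ by $khk^{-1}$. For $H$ and $K$ the result now follows from Lemma \ref{linalg}.

For $S(1,2)$ and $E(1,6)$ we have $\dim X=2$ and $4$, and $k\in SO(X)$. Since $g$ is proper and exchanges the lines $\C y_\pm$, the map $h$ must be improper. For linear $h$ this means $\det h=-1$, that is, $r$ is odd. Such an $h$ commutes with a reflection, so its $O(X)$-class is a single $SO(X)$-class. An anti-linear $h$ is $O(X)$-conjugate to a sum of $\frac12\dim X$ copies of $j_i$, each of which is improper. So there is no solution for $E(1,6)$. For $S(1,2)$, formula (\ref{j}) gives the two classes $h=\pm j_i$.

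Now take the grading of Example \ref{exSW}. A semilinear map $g$ exchanging $U$ and $U'$, with $g^2=-1$, is determined by an arbitrary sesquilinear form $B(u,v)=(u,gv)$ on $U$. It multiplies the form of $E$ by $\nu$ exactly when $-B(v,u)=\nu\widetilde{B(u,v)}$. It is then proper, because complementary isotropic planes in dimension $4$ lie in the same family. The similitudes preserving $U$ and $U'$ act on $B$ by congruence and by arbitrary non-zero scalars. So a linear $g$ corresponds to a symmetric or a skew-symmetric form, and an anti-linear $g$ to a hermitian form up to sign. In each case there are two classes.

To obtain (\ref{SW}), take $B=i\diag(1,\pm1)$. Then $\nu=1$, so $\sigma$ fixes $\partial_x$. As it preserves the principal grading, it sends $\sum b_k\partial_{\xi_k}$ to $\psi\partial_x+\psi'\sum\xi_k\partial_{\xi_k}$, where $\psi=i(\bar b_1\xi_1\pm\bar b_2\xi_2)$. Now (\ref{br}) becomes (\ref{SW}).
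\end{pf}

\begin{proposition}\label{SKO}
The graded conjugations of $SKO(2,3;\beta)$, $\beta\neq-1$, and of $SHO(3,3)$ give, up to isomorphism, exactly the $3$-algebras of Example \ref{exW}. These are pairwise non-isomorphic.
\end{proposition}
\begin{pf}
Let $\cF_\lambda$ be $\cO_2$ with the $W_2$-action $Z\cdot a=Z(a)+\lambda\,\mathrm{div}(Z)a$. By \cite[Remarks 4.15, 4.18]{CK1}, for $SKO(2,3;\beta)$ we have
$$\g_0=W_2,\qquad\g_{-1}=\cF_\lambda,\qquad\g_1=\cF_\mu,\qquad\lambda=-\frac1{\beta+1},\quad\mu=-1-\lambda,$$
except that $\g_1=\cF_0/\C1$ when $\beta=0$. For $SHO(3,3)$ we have $\g_0=S_3$ and $\g_{-1}=\cO_3/\C1$.

In both cases every automorphism of $\g_0$ extends to a grading preserving automorphism of $\g$. Indeed, by Proposition \ref{aut}(e), an automorphism of $W_2$ is a product of exponentials of vector fields vanishing at the origin. Changes of variables with constant Jacobian act naturally on $SHO(3,3)$, which is made of divergence-free polyvector fields.

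So a semilinear isomorphism between two of the $SKO(2,3;\beta)$ can be corrected, by a grading preserving automorphism, so as to fix the Euler field $x_1D_1+x_2D_2$. The eigenvalues of this field form the set $2\lambda+\Z_{\geq0}$ on $\cF_\lambda$, and the set $1+\Z_{\geq0}$ on $\cF_0/\C1$. Hence there is no graded conjugation for $\beta=0$, and
\begin{equation}\label{weight}
\text{a semilinear isomorphism can carry $\cF_\lambda$ to $\cF_{\lambda'}$ only if $\lambda'=\tilde\lambda$.}
\end{equation}
In particular $\lambda$ is an invariant of the graded algebra, and a graded conjugation exists only if $\mu=\tilde\lambda$.

Assume $\mu=\tilde\lambda$. We compute $[a,b]\in W_2$ for $a\in\g_{-1}$, $b\in\g_1$. This bracket commutes with $D_1$ and $D_2$, so it is determined by its value at the origin. By invariance under the Euler field, this value involves only the terms of total degree $1$ in $a\otimes b$. By $sl_2$-invariance,
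$$[a,b]=\alpha_1a\{b,\cdot\}-\alpha_2b\{a,\cdot\},\qquad\text{where }\{a,b\}=D_1a\,D_2b-D_2a\,D_1b .$$
This field has divergence $-(\alpha_1+\alpha_2)\{a,b\}$, so the identity $[[a,b],a]=0$ gives $\alpha_1\mu=\alpha_2\lambda$. Rescaling the identification $\g_1=\cF_\mu$, we may take $\alpha_1=\lambda$, $\alpha_2=\mu$. Then $\widetilde{[a,b]}=-[\tilde b,\tilde a]$, where on the right $\tilde b\in\g_{-1}$ and $\tilde a\in\g_1$. Hence the maps $a\mapsto\tilde a\in\g_1$, $Z\mapsto\tilde Z$, $b\mapsto-\tilde b\in\g_{-1}$ define a graded conjugation $\sigma_1$. Its $3$-bracket is the first determinant in (\ref{dets}), with $b^\dag=\tilde b$. For $SHO(3,3)$, a graded conjugation $\sigma_1$ which acts on $\g_0$ by $Z\mapsto\tilde Z$ and gives the second determinant is provided by \cite{CK3} and \cite[Example 3.10]{CK4}.

Now let $\sigma$ be any graded conjugation. On $\g_0$ it is induced by a semilinear involution $\phi$ of $\cO_n$. Apply Lemma \ref{root} to the group of admissible changes of variables with identity linear part, and extend the conjugating element to $\g$. We may then assume that $\phi$ preserves $\langle x_1,\dots,x_n\rangle$. After a linear change of variables, $\phi=C_0$ in the anti-linear case, and $\phi$ is diagonal with entries $\pm1$ in the linear case.

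An endomorphism of the irreducible $\g_0$-module $\g_{-1}$ is a scalar, since it preserves the non-zero finite-dimensional space killed by all $D_k$. So an automorphism of $\g$ which preserves the grading and is trivial on $\g_0$ is some $\gamma(z)$. By (\ref{gamma}), for any semilinear automorphism $\sigma'$ reversing the grading,
\begin{equation}\label{scale}
(\sigma'\gamma(z))^2=\sigma'^2\gamma(z/\tilde z),\qquad\gamma(w)^{-1}\sigma'\gamma(w)=\sigma'\gamma(w\tilde w).
\end{equation}
In the anti-linear case it follows that $\sigma$ is equivalent to $\sigma_1\gamma(\pm1)$. The two resulting brackets differ by a sign, and the exchange of $x_1$ and $x_2$ is an isomorphism between them.

In the linear case let $\hat\phi$ be the extension of $\phi$ which acts on $\g_{-1}$ by substitution. For the bracket of $\sigma_1$, formula (\ref{dets}) gives $\phi[a,b,c]=(\det\phi)[\phi a,\phi b,\phi c]$. Hence $\hat\phi\sigma_1=(\det\phi)\sigma_1\hat\phi$ on $\g_{-1}$, and $(\sigma_1\hat\phi)^2=-\det\phi$ on $\g_{-1}$. By (\ref{scale}), a graded conjugation inducing $\phi$ exists exactly when $\det\phi=1$, and it is unique up to equivalence. So either $\phi=1$, or $\phi$ changes the signs of two variables. These two cases are not equivalent, since $\sigma$ is trivial on $\g_0$ only in the first.
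\end{pf}

\begin{proposition}\label{related}
Let $\sigma$ be an anti-linear graded conjugation of a simple linearly compact Lie superalgebra $\g$. There is a grading preserving anti-linear involution $C$ of $\g$ commuting with $\sigma$ if and only if $(\g,\sigma)$ does not correspond to $W^3_\lambda$ with $\lambda\neq-1/2$.
\end{proposition}
\begin{pf}
For $W^3_\lambda$, the existence of $C$ forces $\bar\lambda=\lambda$ by (\ref{weight}). For $W^3_{-1/2}$ and $S^3$ we take $C=C_0$.

In most other examples there is a basis, adapted to the grading and with real Gram matrix where $\g$ is defined by a form, in which $\sigma$ commutes with $C_0$:
\begin{itemize}
\item[-] In Example \ref{exA}(a), $J$ has a real matrix. In (d), the map (\ref{diagB}) preserves real matrices.
\item[-] In Example \ref{exO}(a), $g$ is a sum of blocks $\pm j_1$ and one-dimensional blocks $\pm C_0$, or a sum of blocks $j_i$. In (b), $B$ has a real or an imaginary diagonal matrix. In all cases $C_0gC_0=\pm g$.
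\item[-] In Example \ref{exDF}(a), $h$ is a sum of blocks $\pm j_1$ if $\alpha=\alpha'$, and of blocks $j_i$ otherwise. So $\sigma$ has a real matrix.
\item[-] In Example \ref{exH}, $h$ is a sum of blocks $\pm j_i$. In Example \ref{exSW} we take $B$ real. In both cases $g$ has a real matrix.
\end{itemize}

In Example \ref{exDF}(b), $C=\theta C_0$ is an involution, and it is an automorphism by Lemma \ref{autDF}. The map $\sigma$ is the product of $C$ and a real matrix commuting with $\tau$, so it commutes with $C$.

In Example \ref{exA}(b), let $\kappa$ be the odd involution exchanging a homogeneous basis of $U$ with one of $W$. Let $d$ be $1$ on $E_{\0}$ and $i$ on $E_{\1}$, so that $\kappa d\kappa=id\pi$. We may take $J=\kappa dC_0$. Then $C(x)=-i^{p(x)}\kappa\bar x^t\kappa$ is a grading preserving involution, and both $C\sigma$ and $\sigma C$ send $x$ to $-i^{p(x)}dx^td^{-1}$.

There remains the case of a finite-dimensional Lie algebra. Let $e\in\g_0$ be the grading element. Then $\sigma(e)=-e$, so $ie$ is an elliptic element of the real form $\g^\sigma$. It therefore lies in a maximally compact Cartan subalgebra of $\g^\sigma$. By \cite{A}, $\g^\sigma$ has an involution $\omega$ which is $-1$ on such a Cartan subalgebra. Extend $\omega$ linearly to $\g$ and take $C=\omega\sigma$.
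\end{pf}

\end{document}
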